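\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]

\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Nstar}{\N^*}
\newcommand{\I}{\mathcal I}
\newcommand{\bb}{\mathfrak b}
\newcommand{\rest}{{\restriction}}

\title{Symmetric tie-sets and the spectrum of tie-sets in $\Nstar$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tie-set, involution, fixed points, gap, Stone-\v Cech remainder}
\subjclass[2020]{03E35, 54D40}

\begin{document}

\begin{abstract}
A tie-set of $\Nstar$ is the common boundary of two complementary
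regular closed sets. It is symmetric if it is the fixed point set of an
involution which exchanges them. Dow and Shelah used Souslin trees to
force tie-sets of prescribed types $(\lambda^+,\lambda^+)$, but could
not make them symmetric. Let $R$ be any set of pairs of uncountable
regular cardinals which either contains $(\omega_1,\omega_1)$ or does
not mention $\omega_1$. Over a model of CH we force, with a ccc poset,
that the types of tie-sets are exactly the members of $R$ and the
unavoidable $(\omega,\bb)$. In the first case, over the constructible
universe, each diagonal member of $R$ is the type of a symmetric
tie-set. We also answer a question of Dow and Shelah by showing that a
nowhere dense fixed point set of an involution need not be a tie-set.
\end{abstract}

\maketitle

\section{Introduction}

A non-empty set $K\subset\Nstar=\beta\N\setminus\N$ is a \emph{tie-set}
if there are closed sets $A,B$ with
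\[
A\cup B=\Nstar,\qquad A\cap B=K,\qquad
A=\overline{A\setminus K},\qquad B=\overline{B\setminus K}.
\]
We then write $\Nstar=A\bowtie_K B$. The tie-set is \emph{symmetric} if
there is an involution $F$ of $\Nstar$ (an autohomeomorphism which is
its own inverse) with $\fix(F)=K$ and $F[A]=B$. The point of a
one-point tie-set is a \emph{tie-point}.

The side $A$ is described by the ideal
$\I_A=\{a\subset\N: a^*\subset A\}$, which equals
$\{a\subset \N:a^*\cap B=\emptyset\}$; likewise for $B$. Since
$K\ne\emptyset$, neither ideal has a $\subset^*$-largest member. All of
this terminology, and the next definition, is from Dow and Shelah
\cite{DS1}.

\begin{definition}
For an ideal $\I$ on $\N$, let $\bb(\I)$ be the least size of a
subfamily with no $\subset^*$-bound in $\I$. Let $\delta(\I)$ be the
least size of a \emph{dense} subfamily, that is, one such that every
infinite member of $\I$ has infinite intersection with one of its
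members. A tie-set with $\Nstar=A\bowtie_K B$ has
\emph{$\bb\delta$-type} $(\kappa,\lambda)$ if
$\bb(\I_A)=\delta(\I_A)=\kappa$ and $\bb(\I_B)=\delta(\I_B)=\lambda$.
The sides are named so that $\kappa\le\lambda$.
\end{definition}

The main theorem of \cite{DS1} starts from GCH, a set $\Lambda$ of
uncountable regular cardinals, and a ${<}\lambda$-closed
$\lambda^+$-Souslin tree for each $\lambda\in\Lambda$. It produces a
model with a tie-set $K_\lambda$ of $\bb\delta$-type
$(\lambda^+,\lambda^+)$ for each $\lambda\in\Lambda$, and with no other
types below $\mathfrak c$. Its authors point out that they were unable
to make these tie-sets symmetric. Their Theorem 3.1 goes part of the
way, by giving an involution of each subspace $K_\lambda$.

We improve on this in two respects. In Section 2 the Souslin trees are
dropped, the two cardinals in a type may be different and need not be
successors, and all types are controlled, including those which involve
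$\mathfrak c$. In Section 3 the tie-sets are made symmetric, for any set
of cardinals which contains $\omega_1$. There we also answer
\cite[Question 1.4]{DS1}. One feature of the model of \cite{DS1} is not
retained: it has a further tie-set which meets each $K_\lambda$ in a
tie-point of $K_\lambda$. We construct no tie-points.

Several other constructions of involutions with small fixed point sets
are known, each aimed at a single cardinal. Symmetric tie-points arise
from P-points of character $\omega_1$, and from Veli\v ckovi\'c's
forcing with $\mathfrak c=\omega_2$ \cite{Ve,DS2}. Brian and Dow
\cite{BD1} obtain involutions whose fixed points form a P-set of
character $\omega_1$. In \cite{BD2} they build automorphisms in Cohen
models with large continuum, under $L$-like assumptions similar to
ours. Our ideals $\I_A$ and $\I_B$ will be generated by chains, whose
lengths we prescribe. For a tie-point, such a chain must have length
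$\bb$ or $\mathfrak d$ \cite{DS3}.

We study tie-sets through gaps. For regular $\mu,\nu$, a
\emph{$(\mu,\nu)$-gap} is a pair of $\subset^*$-increasing sequences
$\langle c_i:i<\mu\rangle$ and $\langle d_j:j<\nu\rangle$ of subsets of
$\N$ such that each $c_i\cap d_j$ is finite and no set separates the
pair. Here $z$ \emph{separates} if $c_i\subset^* z$ and
$d_j\cap z=^*\emptyset$ for all $i,j$. The gap is \emph{tight} if every
infinite set has infinite intersection with some $c_i$ or some $d_j$.

\begin{proposition}\label{zfc}
If there is a tie-set of $\bb\delta$-type $(\mu,\nu)$, then $\mu$ and
$\nu$ are regular and there is a tight $(\mu,\nu)$-gap. There is a
tie-set of $\bb\delta$-type $(\omega,\nu)$ if and only if $\nu=\bb$.
\end{proposition}

\begin{proof}
Enumerate a dense subfamily of $\I_A$ in type $\mu$. Bounding its
initial segments recursively gives a dense increasing chain
$\langle c_i:i<\mu\rangle$ in $\I_A$. A cofinal subchain is dense, hence
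unbounded, so $\mu$ is regular. Choose $\langle d_j:j<\nu\rangle$ in
$\I_B$ in the same way. If $z$ separated these chains, density would
give $A\subset z^*$ and $B\cap z^*=\emptyset$, and $K$ would be empty.
The gap is tight because every infinite set contains an infinite member
of $\I_A$ or of $\I_B$.

If $\mu=\omega$, there is a partition of $\N$ into infinite sets $x_n$
such that $\I_B$ consists of the sets almost disjoint from every $x_n$.
Hence $\nu=\bb(\I_B)=\bb$. Conversely, given such a partition, let
$A=\overline{\bigcup_n x_n^*}$ and $B=\overline{\Nstar\setminus A}$.
Then $\I_A$ is generated by the $x_n$, and $\I_B$ is as before. Identify
$x_n$ with $\{n\}\times\N$. A $<^*$-increasing unbounded $\bb$-sequence
of increasing functions is unbounded on every infinite set, so the
regions under their graphs are dense in $\I_B$. Thus $A\cap B$ has type
$(\omega,\bb)$.
\end{proof}

\section{Prescribing the spectrum}

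Throughout, $R$ is a set of pairs $(\kappa,\lambda)$ of uncountable
regular cardinals with $\kappa\le\lambda$.

\begin{theorem}\label{spectrum}
Assume CH, and assume that either $(\omega_1,\omega_1)\in R$ or
$\omega_1$ occurs in no member of $R$. There is a ccc forcing extension
in which the set of $\bb\delta$-types of tie-sets is exactly
$R\cup\{(\omega,\bb)\}$.
\end{theorem}

We add one generic gap for each member of $R$, with finite conditions
in the manner of Hechler \cite{He} and Laver \cite{La}. Unwanted types
are excluded by showing that there are no gaps of those types at all.
The preservation arguments descend from Kunen's work on gaps (see
\cite{Ba}) and from \cite{La}. Farah \cite{Fa} studied the chains and
gaps created by generic embeddings of partial orders, and the case
$\theta=0$ of Proposition \ref{nogaps} below is close to his results.

\begin{definition}
Let $L$ be a disjoint union of linear orders, called its components;
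points of different components are incomparable. The poset $H(L)$
consists of the triples $p=(S^p,n^p,f^p)$ with $S^p\in[L]^{<\omega}$,
$n^p\in\N$ and $f^p:S^p\times n^p\to2$. Put $q\le p$ if
$S^q\supset S^p$, $n^q\ge n^p$, $f^q\supset f^p$, and the column
$f^q(\cdot,k)$ is non-decreasing on $S^p$ whenever $n^p\le k<n^q$.
\end{definition}

Say that $g:L\times\N\to2$ \emph{satisfies} $p$ if $f^p\subset g$ and
$g(\cdot,k)$ is non-decreasing on $S^p$ for all $k\ge n^p$. If $G$ is
generic and $g=\bigcup_{p\in G}f^p$, then $G$ is the set of conditions
which $g$ satisfies, and we call $g$ generic too. Let
$g_u=\{k:g(u,k)=1\}$. If $u<v$, then $g_u\subset^*g_v$ and
$g_v\setminus g_u$ is infinite.

For $r=(\kappa,\lambda)\in R$, let $L_r$ be a copy of $\kappa$ followed
by a reversed copy of $\lambda$. With $r$ understood, we write its
points as $\alpha$ ($\alpha<\kappa$) and $\bar\beta$ ($\beta<\lambda$).
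Let the components of $L$ be the $L_r$, together with any set of
well-orders. These extra components are used only for Theorem
\ref{notie}. Obtain $L^+$ from $L$ by inserting a point $m_r$ between
the two halves of each $L_r$.

When $\omega_1$ does not occur in $R$ we must also make
$\mathfrak p>\omega_1$. In that case fix a regular
$\theta=\theta^{\aleph_1}\ge|L|$. When $(\omega_1,\omega_1)\in R$, let
$\theta=0$. We regard $\theta$ as disjoint from $L^+$.

Suppose that all finite intersections from $\{y_i:i<\omega_1\}$ are
infinite. Its Mathias poset is
$[\N]^{<\omega}\times[\omega_1]^{<\omega}$, with $(s',t')\le(s,t)$ if
$s'\supset s$, $t'\supset t$ and $s'\setminus s\subset y_i$ for all
$i\in t$. It is $\sigma$-centered and adds a pseudointersection.

\begin{definition}
By recursion on $\xi<\theta$ we choose sets $M_\xi$ and names
$\dot Q_\xi$. A set $X\subset L^+\cup\theta$ is \emph{closed} if
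$M_\xi\subset X$ for all $\xi\in X\cap\theta$. For closed $X$, a
condition in $P_X$ is a pair $p=(p_0,p_1)$, where $p_0\in H(X\cap L^+)$
and $p_1$ is a finite partial function from $X\cap\theta$ to
$[\N]^{<\omega}\times[\omega_1]^{<\omega}$. Restriction to a closed
subset deletes the coordinates outside it. Put $q\le p$ if
$q_0\le p_0$, $\dom q_1\supset\dom p_1$, and
\[
q\rest M_\xi\Vdash_{P_{M_\xi}} q_1(\xi)\le_{\dot Q_\xi}p_1(\xi)
\qquad\text{for all }\xi\in\dom p_1 .
\]
Here $M_\xi$ is a closed subset of $L\cup\xi$ of size at most
$\aleph_1$, and $\dot Q_\xi$ is a $P_{M_\xi}$-name for a Mathias poset
as above. If $\theta>0$, the usual bookkeeping arranges that every
family of $\aleph_1$ sets with infinite finite intersections in the
$P_{L\cup\theta}$-extension is treated.
\end{definition}

The bookkeeping is possible because the posets are ccc, as we check
next, and any $\aleph_1$ coordinates lie in a closed set of size
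$\aleph_1$. Given a generic $G\subset P_{L^+\cup\theta}$, write
$V_X=V[G\cap P_X]$. The model for Theorem \ref{spectrum} is
$V_{L\cup\theta}$. The points $m_r$ serve only in the proof.

Suppose that $X$ is closed and $w\in L^+\setminus X$. Adjoin endpoints
$\pm\infty$ to the component of $w$, with $g_{-\infty}=\emptyset$ and
$g_{+\infty}=\N$. Let $u<w<v$ be in $X\cup\{\pm\infty\}$ and let
$s\in2^n$, where $g_u\setminus n\subset g_v$. Identifying sets with
their characteristic functions, put
\[
[s,u,v]=\{x\subset\N: x\rest n=s,\
g_u\setminus n\subset x\setminus n\subset g_v\}.
\]
Let $C(X,w)\in V_X$ be the poset of these triples, ordered by inclusion
of the corresponding non-empty closed sets.

\begin{lemma}\label{factor}
Let $X\subset Y$ be closed.
\begin{enumerate}
\item $P_X$ is ccc and is a complete subposet of $P_Y$.
\item If $Y=X\cup\{\xi\}$ with $\xi\in\theta\setminus X$, then $V_Y$ is
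a $\sigma$-centered extension of $V_X$.
\item If $Y=X\cup\{w\}$ with $w\in L^+\setminus X$, then
$V_Y=V_X[g_w]$, and the members of $C(X,w)$ which contain $g_w$ form a
generic filter over $V_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restriction preserves the order. Let $p\in P_Y$ and let
$q\le p\rest X$ be in $P_X$. Adjoin to $q$ the coordinates of $p$
outside $X$. For $u\in S^{p_0}\setminus X$ and $n^{p_0}\le k<n^{q_0}$,
fill the entry $(u,k)$ with the largest value $f^{q_0}(v,k)$ for $v<u$
in $S^{p_0}\cap X$, or with $0$ if there is no such $v$. The result
extends both $p$ and $q$. So $P_X$ is complete in $P_Y$.

It follows that in (2) the poset $P_Y$ is equivalent to
$P_X*\dot Q_\xi$. Hence each $P_X$ is equivalent to $H(X\cap L^+)$
followed by a finite support iteration of $\sigma$-centered posets. Two
conditions of $H(X\cap L^+)$ with the same $n$, whose functions agree
on their common domain, are compatible. The $\Delta$-system lemma now
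gives the ccc.

For (3), consider the conditions $p\in P_Y$ with $p\rest X\in G$ and
$w\in S^{p_0}$; they are dense in the quotient. Let
$[p]=[f^{p_0}(w,\cdot),u,v]$, where $u,v$ are the neighbors of $w$ in
$S^{p_0}\cup\{\pm\infty\}$. If $q\le p$, then $[q]\subset[p]$. Suppose
that $[s,u',v']\subset[p]$, and pick $x\in[s,u',v']$. Add $u',v'$ to
$S^{p_0}$ (unless they are $\pm\infty$), and extend the rows to a large
length $n$, using $x$ in row $w$ and $g$ in the others. This gives
$q\le p$ in the quotient with $[q]\subset[s,u',v']$. Thus $p\mapsto[p]$
is a projection, and the $[p]$ with $p\in G$ generate a generic filter.
They all contain $g_w$, and each member of $C(X,w)$ containing $g_w$
includes one of them. Finally, $G\cap P_Y$ is determined by
$G\cap P_X$ and $g_w$.
\end{proof}

For $r=(\kappa,\lambda)\in R$, put $a_\alpha=g_\alpha$ and
$b_\beta=\N\setminus g_{\bar\beta}$. These form strictly increasing
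chains, and each $a_\alpha\cap b_\beta$ is finite. Let
\[
A_r=\overline{\bigcup_{\alpha<\kappa}a_\alpha^*},\qquad
B_r=\overline{\bigcup_{\beta<\lambda}b_\beta^*},\qquad
K_r=\Nstar\setminus\bigcup_{\alpha,\beta}(a_\alpha\cup b_\beta)^*.
\]

\begin{lemma}\label{planted}
In $V_{L\cup\theta}$ we have $\Nstar=A_r\bowtie_{K_r}B_r$, and this
tie-set has $\bb\delta$-type $r$.
\end{lemma}

\begin{proof}
Let $y\subset\N$ be almost contained in no $a_\alpha\cup b_\beta$. We
claim that $y$ has infinite intersection with a member of each chain.
We have $y\in V_M$ for a closed $M\subset L\cup\theta$ which is
countable if $\theta=0$, and has size at most $\aleph_1$ otherwise. In
both cases $|M|<\kappa$. Choose $\alpha,\beta$ so that $M$ misses the
interval $(\alpha,\bar\beta)$ of $L_r$, and let
$X=M\cup\{\alpha,\bar\beta\}$. Let $w$ lie in that interval. The
infinite set $y\setminus(a_\alpha\cup b_\beta)\in V_X$ is almost
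contained in $g_v\setminus g_u$ for every $[s,u,v]\in C(X,w)$. By
genericity, $g_w$ splits it. Taking $w=\alpha+1$ and
$w=\overline{\beta+1}$ proves the claim.

The claim gives $K_r\subset A_r\cap B_r$. Each $a_\alpha^*$ misses
$B_r$, each $b_\beta^*$ misses $A_r$, and $K_r\neq\emptyset$ by
compactness. Hence $\Nstar=A_r\bowtie_{K_r}B_r$. By the claim again,
the two chains generate $\I_{A_r}$ and $\I_{B_r}$ modulo finite sets.
They are strictly increasing and have regular lengths, so the type is
$(\kappa,\lambda)$.
\end{proof}

For $w\in L^+\setminus X$, the \emph{cut of $w$ in $X$} is the pair
$(\rho,\rho')$, where $\rho$ is the cofinality of $\{u\in X:u<w\}$ and
$\rho'$ is the coinitiality of $\{v\in X:v>w\}$. The values $0$ and $1$
are allowed.

\begin{lemma}\label{preserve}
Let $\mu,\nu$ be uncountable regular cardinals and let $X\subset Y$ be
closed. A $(\mu,\nu)$-gap of $V_X$ is still a gap in $V_Y$ in each of
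the following cases:
\begin{enumerate}
\item $\mu=\nu$ and $Y=X\cup\{\xi\}$ with $\xi<\theta$;
\item $Y=X\cup\{w\}$ with $w\in L^+\setminus X$, and the cut of $w$ in
$X$ is neither $(\mu,\nu)$ nor $(\nu,\mu)$;
\item $Y$ is the union of an increasing sequence of closed sets
$X_\eta\supset X$, and it is a gap in every $V_{X_\eta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the gap be $\langle c_i:i<\mu\rangle$, $\langle d_j:j<\nu\rangle$.
Suppose that $z\in V_Y$ separates it. In each case $\dot z$ is a name
for $z$ in the relevant poset.

(1) Work over $V_X$. There are $m\in\N$ and a set $D\in V_X$ of
pairwise compatible conditions for which
\[
T=\{i:\text{some }p\in D\text{ forces }
c_i\setminus m\subset\dot z\text{ and }d_i\cap\dot z\subset m\}
\]
is cofinal in $\mu$. For $i,j\in T$ we have $c_i\cap d_j\subset m$. So
$\bigcup_{i\in T}c_i$ separates the gap in $V_X$, a contradiction.

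(2) Force with $C(X,w)$ over $V_X$, and let $(\rho,\rho')$ be the cut.
Suppose first that $\mu\notin\{\rho,\rho'\}$. For each $i<\mu$ choose
$[s_i,u_i,v_i]\ni g_w$ and $m_i$ such that this condition forces
$c_i\setminus m_i\subset\dot z$. There are $u<w<v$ in
$X\cup\{\pm\infty\}$ such that $u_i\le u$ and $v\le v_i$ for cofinally
many $i$. For cofinally many of these $i$, one integer $n$ satisfies
$n\ge|s_i|$ and
\[
g_{u_i}\setminus n\subset g_u\setminus n\subset g_w\setminus n
\subset g_v\setminus n\subset g_{v_i}.
\]
The condition $p=[g_w\rest n,u,v]$ is in the generic filter and extends
the corresponding $[s_i,u_i,v_i]$. The set $\{k:p\Vdash k\in\dot z\}$
belongs to $V_X$, is contained in $z$, and almost contains every $c_i$.
This is a contradiction. If $\nu\notin\{\rho,\rho'\}$, exchange the two
sides of the gap.

In the remaining case $\mu=\nu$ and exactly one of $\rho,\rho'$ equals
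$\mu$. By symmetry, say $\rho'\ne\mu$. Choose $[s_i,u_i,v_i]\ni g_w$
forcing both $c_i\setminus m_i\subset\dot z$ and
$d_i\cap\dot z\subset m_i$. Thin out as above on the upper side only.
We find $s,v,m$ such that, for cofinally many $i$, we have $m_i=m$ and
$[s,u_i,v]$ is a condition extending $[s_i,u_i,v_i]$. Any two
conditions $[s,u,v]$ and $[s,u',v]$ are compatible. Indeed, say
$u\le u'$, and let $x$ begin with $s$ and continue as $g_u\cup g_{u'}$;
then $[x\rest n,u',v]$ extends both for large $n$. Now argue as in (1).

(3) If the sequence has a last term or uncountable cofinality, then
every real of $V_Y$ lies in some $V_{X_\eta}$. So assume that it has
length $\omega$. Take $P_X$-names $\dot c_i$, and choose $m_i$ and
$p_i\in G\cap P_Y$ forcing $\dot c_i\setminus m_i\subset\dot z$.
Cofinally many $p_i$ lie in one $P_{X_n}$. The set of $k$ such that
some member of $G\cap P_{X_n}$ forces $k\in\dot z$ belongs to
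$V_{X_n}$. It is contained in $z$ and almost contains every $c_i$,
again a contradiction.
\end{proof}

\begin{proposition}\label{nogaps}
Assume CH in $V$. Let $\mu\le\nu$ be uncountable regular cardinals with
$\nu\ge\omega_2$ and $(\mu,\nu)\notin R$. Then there is no
$(\mu,\nu)$-gap in $V_{L\cup\theta}$.
\end{proposition}

\begin{proof}
Suppose that there is one. Add the points $m_r$ to $L\cup\theta$ one at
a time. The cut of $m_r$ is $r$, so by Lemma \ref{preserve}(2),(3) the
gap survives. Thus some $p\in P^+=P_{L^+\cup\theta}$ forces that
certain sequences of nice names $\langle\dot c_i:i<\mu\rangle$ and
$\langle\dot d_j:j<\nu\rangle$ form a gap.

We reduce to the case $\nu=\omega_2$. Extend $V$ by the
${<}\omega_2$-closed collapse of $\nu$ to $\omega_2$. This adds no
$\omega_1$-sequences. So CH still holds, and $P^+$ is the same ccc
poset with the same nice names for reals. Therefore $p$ still forces
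that no set separates the two sequences. Lemmas \ref{factor} and
\ref{preserve} hold, with the same proofs, over this new ground model,
which we now call $V$. Passing to cofinal subsequences, we have
$\nu=\omega_2$ and $\mu\in\{\omega_1,\omega_2\}$.

Using CH, take a countably closed elementary submodel $N$ of a large
enough initial segment of the universe, with $|N|=\aleph_1$ and
$\omega_1\subset N$, containing all of these objects. Then
$X=N\cap(L^+\cup\theta)$ is closed, $P_X=P^+\cap N$, and every nice
$P_X$-name for a real belongs to $N$. The ordinals $\gamma=N\cap\mu$
and $\varepsilon=N\cap\omega_2$ have cofinality $\omega_1$.

Let $G\ni p$ be generic. The sequences $\langle c_i:i<\gamma\rangle$
and $\langle d_j:j<\varepsilon\rangle$ lie in $V_X$ and are not
separated there. For if $\dot z\in N$ is a nice name, then $N$ contains
an antichain, maximal below $p$, each member of which decides an index
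at which $\dot z$ fails to separate. The antichain is countable, so all
these indices are in $N$. Cofinal subsequences therefore form an
$(\omega_1,\omega_1)$-gap in $V_X$.

Now enlarge $X$ to $L^+\cup\theta$ one point at a time. First add the
missing points $m_r$. If $m_r\notin N$, then $L_r\cap N=\emptyset$, so
these cuts are $(0,0)$. Next add the rest of $L^+$ in any order. Since
every $m_r$ is now present and the halves of $L_r$ are well-ordered and
conversely well-ordered, one entry of each cut is $0$ or $1$. The same
is true in the extra components. Last, add the missing $\xi<\theta$ in
increasing order. All intermediate sets are closed, so by Lemma
\ref{preserve} the $(\omega_1,\omega_1)$-gap is a gap in $V[G]$. But
$\N\setminus d_\varepsilon$ separates it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectrum}]
Work in $V_{L\cup\theta}$. The members of $R\cup\{(\omega,\bb)\}$ are
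types, by Lemma \ref{planted} and Proposition \ref{zfc}. By
Propositions \ref{zfc} and \ref{nogaps}, the only other candidate is
$(\omega_1,\omega_1)$. If this pair is not in $R$, then $\theta>0$ and
$\mathfrak p>\omega_1$. For any $(\omega_1,\omega_1)$-gap, the sets
$\N\setminus(c_i\cup d_i)$ then have an infinite pseudointersection. So
no such gap is tight, and Proposition \ref{zfc} excludes this type.
\end{proof}

\section{Involutions}

The two sides of a symmetric tie-set are homeomorphic over $K$, so only
a diagonal type $(\lambda,\lambda)$ can be symmetric. We show that,
when $\theta=0$, every diagonal type in $R$ is.

A \emph{cofinal Kurepa family} on $\lambda$ is a $\subset$-cofinal
family $\mathcal D\subset[\lambda]^{\le\omega}$ such that
$\{D\cap Z:D\in\mathcal D\}$ is countable for each countable $Z$.
Todor\v cevi\'c showed that such a family exists on each $\omega_n$ in
ZFC, and on every cardinal if $\square_\sigma$ holds for all singular
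$\sigma$ of countable cofinality \cite[\S7.6]{To}. In particular, they
exist on all cardinals under the axiom of constructibility.

\begin{theorem}\label{symmetric}
Assume CH and $(\omega_1,\omega_1)\in R$. Assume that $\lambda$ carries
a cofinal Kurepa family whenever $(\lambda,\lambda)\in R$. There is a
ccc forcing extension in which the set of $\bb\delta$-types of tie-sets
is exactly $R\cup\{(\omega,\bb)\}$, and each $(\lambda,\lambda)\in R$
is the $\bb\delta$-type of a symmetric tie-set.
\end{theorem}

\begin{corollary}
Assume the axiom of constructibility, and let $\Lambda$ be any set of
uncountable regular cardinals with $\omega_1\in\Lambda$. In some ccc
extension there is a symmetric tie-set of $\bb\delta$-type
$(\lambda,\lambda)$ for each $\lambda\in\Lambda$, and the only other
$\bb\delta$-type of a tie-set is $(\omega,\bb)$.
\end{corollary}

In this section $\theta=0$, so the model is $V[g]$ with $g$ generic for
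$H(L)$. To decide whether $k$ belongs to the image of a set $y$, we
shall exchange the roles of $a_\alpha$ and $b_\alpha$ in the $k$-th
column of $g$, for finitely many $\alpha$, and evaluate a name for $y$
at the altered generic. The finite sets must be chosen with care. They
must cohere as the name varies, and, if the tie-set is to be fixed, the
columns which really change must lie in a single
$a_\gamma\cup b_\gamma$.

\begin{definition}
Let $\lambda$ be an uncountable regular cardinal. A \emph{system of
switches} is a sequence
$\langle(U_\alpha,\pi_\alpha):\alpha<\lambda\rangle\in V$ such that:
\begin{enumerate}
\item the $U_\alpha$ are pairwise disjoint finite subsets of $L$, and
$\pi_\alpha$ is an involution of the finite set $2^{U_\alpha}$;
\item if $S\in[L]^{<\omega}$ contains each $U_\alpha$ which it meets,
then applying $\pi_\alpha$ on every $U_\alpha\subset S$ takes
non-decreasing functions $S\to2$ to non-decreasing functions;
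\item it is forced that the sets
$E_\alpha=\{k:\pi_\alpha\text{ moves }g(\cdot,k)\rest U_\alpha\}$ are
$\subset^*$-increasing in $\alpha$.
\end{enumerate}
\end{definition}

Fix such a system and a cofinal Kurepa family
$\{D_\xi:\xi<\chi\}\in V$ on $\lambda$. Let
$E=\langle E_\alpha:\alpha<\lambda\rangle$. Call a function $e$ from a
countable subset of $\lambda$ to $\N$ \emph{small} if it is
finite-to-one and the set
\[
W(e)=\{k:k\in E_\alpha\text{ and }e(\alpha)\le k
\text{ for some }\alpha\in\dom e\}
\]
is almost contained in some $E_\gamma$. Coherent families of
finite-to-one functions were constructed by Koszmider \cite{Ko}; see
also \cite[\S7.6]{To}. We need one whose members are small.

\begin{lemma}\label{coherent}
In $V[E]$ there are small functions $e_\xi:D_\xi\to\N$, for $\xi<\chi$,
any two of which agree at all but finitely many points of their common
domain.
\end{lemma}

\begin{proof}
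We use recursion in $V[E]$. At stage $\xi$ there are countably many
sets $D_\zeta\cap D_\xi$ with $\zeta<\xi$. For each of them choose one
such $\zeta$ and take $e_\zeta\rest D_\xi$. List these functions,
together with the one-point functions $\{(\alpha,0)\}$ for
$\alpha\in D_\xi$, as $\{h_n:n\in\N\}$. They are small, their domains
cover $D_\xi$, and any two almost agree. It suffices to find a small
$e_\xi$ which almost agrees with each $h_n$.

As $\lambda$ has uncountable cofinality, there are $\gamma<\lambda$ and
integers $l_n\ge n$ with $W(h_n)\setminus l_n\subset E_\gamma$ for all
$n$. For $\alpha\in D_\xi$, let $n$ be least with $\alpha\in\dom h_n$,
and put
\[
e_\xi(\alpha)=\max\{h_n(\alpha),l_n\}.
\]
Then $e_\xi$ is finite-to-one and $W(e_\xi)\subset E_\gamma$. Since
$h_n$ is finite-to-one, $e_\xi$ almost agrees with $h_n$ on the set of
$\alpha$ whose least index is $n$. The domain of $h_n$ is covered by
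the first $n+1$ of these sets, so $e_\xi$ almost agrees with $h_n$ on
all of it.
\end{proof}

\begin{proposition}\label{switch}
In $V[g]$ there is an involution $F$ of $\Nstar$ with
$\fix(F)=\Nstar\setminus\bigcup_{\alpha<\lambda}E_\alpha^*$. Moreover,
if $y_{\alpha,x}=\{k:g(\cdot,k)\rest U_\alpha=x\}$ for
$x\in2^{U_\alpha}$, then
$F[y_{\alpha,x}^*]=y_{\alpha,\pi_\alpha(x)}^*$.
\end{proposition}

\begin{proof}
Let $h:L\times\N\to2$, let $e$ be a finite-to-one partial function from
$\lambda$ to $\N$, and let $k\in\N$. Obtain $h^{e,k}$ from $h$ by
applying $\pi_\alpha$ to $h(\cdot,k)\rest U_\alpha$ for each of the
finitely many $\alpha$ with $e(\alpha)\le k$. Abbreviate $h^{e_\xi,k}$
to $h^{\xi,k}$.

For finite $S\subset L$ and $n\in\N$, a permutation of $2^{S\times n}$
induces an automorphism of the dense set of $p\in H(L)$ with
$S^p\supset S$ and $n^p\ge n$. Hence each $g^{\xi,k}$ is generic over
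$V$. An involution preserves the set of points which it moves, so
$g^{\xi,k}$ yields the same sequence $E$ as $g$.

A nice name $\dot y\in V$ for a subset of $\N$ mentions countably many
conditions. Let $\supp(\dot y)$ be the union of their sets $S^p$. The
value $\dot y[h]$ at a generic $h$ depends only on the rows of $h$
indexed by $\supp(\dot y)$. Say that $\xi$ \emph{covers} $\dot y$ if
$D_\xi$ contains every $\alpha$ for which $U_\alpha$ meets
$\supp(\dot y)$. Any countable set of names from $V$ is covered by a
single $\xi$. When $\xi$ covers $\dot y$, let
\[
\Phi_\xi(\dot y)=\{k:k\in\dot y[g^{\xi,k}]\}.
\]

\smallskip
\noindent\emph{Claim 1. If $\xi$ and $\zeta$ cover $\dot y$, then
$\Phi_\xi(\dot y)=^*\Phi_\zeta(\dot y)$.}

By Lemma \ref{coherent}, all sufficiently large $k$ satisfy
\begin{equation}\tag{$*$}
e_\xi(\alpha)\le k\iff e_\zeta(\alpha)\le k
\qquad\text{for all }\alpha\in D_\xi\cap D_\zeta .
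\end{equation}
For such $k$, the functions $g^{\xi,k}$ and $g^{\zeta,k}$ agree on the
rows in $\supp(\dot y)$.

\smallskip
\noindent\emph{Claim 2. If $\dot y[g]=^*\dot z[g]$ and $\xi$ covers
both names, then $\Phi_\xi(\dot y)=^*\Phi_\xi(\dot z)$.}

Choose $n$ and a condition $p$, satisfied by $g$, which forces that
$\dot y$ and $\dot z$ agree from $n$ on. We may assume that $S^p$
contains each $U_\alpha$ which it meets. By Claim 1 we may also assume
that these finitely many $\alpha$ are in $D_\xi$. Let $k$ exceed $n$,
$n^p$, and $e_\xi(\alpha)$ for each of them. By clause (2) of the
definition, the generic $g^{\xi,k}$ also satisfies $p$. Thus
$k\in\dot y[g^{\xi,k}]$ if and only if $k\in\dot z[g^{\xi,k}]$.

\smallskip
By the two claims, $\dot y[g]\mapsto\Phi_\xi(\dot y)$ induces a
well-defined map $\Phi\in V[g]$ from $\mathcal P(\N)/\mathrm{fin}$ to
itself. Using names for intersections and complements, and one $\xi$
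covering all the names involved, we see that $\Phi$ is a Boolean
homomorphism.

\smallskip
\noindent\emph{Claim 3. $\Phi\circ\Phi$ is the identity.}

Let $\xi$ cover $\dot y$. Since $e_\xi\in V[E]$, it has a name $\dot e$
over the complete subalgebra generated by the truth values of the
statements $k\in\dot E_\alpha$. We may assume that $\dot e$ is forced
to be a finite-to-one function from $D_\xi$ to $\N$. The generic filter
on that subalgebra is determined by $E$, so $\dot e[h]=e_\xi$ for every
generic $h$ which yields the sequence $E$. Take a nice name $\dot z$
such that
\[
\dot z[h]=\{k:k\in\dot y[h^{\dot e[h],k}]\}
\]
for every generic $h$. Then $\dot z[g]=\Phi_\xi(\dot y)$. Let $\zeta$
cover $\dot z$, with $D_\zeta\supset D_\xi$. We have
\[
k\in\Phi_\zeta(\dot z)\iff k\in\dot z[g^{\zeta,k}]
\iff k\in\dot y[(g^{\zeta,k})^{\xi,k}].
\]
If $k$ satisfies $(*)$, then in forming $(g^{\zeta,k})^{\xi,k}$ each
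$\pi_\alpha$ with $\alpha\in D_\xi$ is applied twice or not at all.
This function therefore agrees with $g$ on the rows in $\supp(\dot y)$.
So $\Phi_\zeta(\dot z)=^*\dot y[g]$, which proves the claim.

\smallskip
Let $F$ be the Stone dual of $\Phi$. Evaluating the natural name for
$y_{\alpha,x}$ shows that $\Phi$ sends $y_{\alpha,x}$ to
$y_{\alpha,\pi_\alpha(x)}$. The set $E_\alpha$ is the union of the
finitely many $y_{\alpha,x}$ with $\pi_\alpha(x)\ne x$, and each of
these is disjoint from its image. Thus $F$ fixes no point of
$E_\alpha^*$.

On the other hand, if $k\notin W(e_\xi)$, then $g^{\xi,k}=g$. Hence
$\Phi_\xi(\dot y)$ and $\dot y[g]$ agree outside $W(e_\xi)$, which is
almost contained in some $E_\gamma$. So $F$ fixes every free
ultrafilter which contains no $E_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symmetric}]
Use the model $V[g]$ of Theorem \ref{spectrum}, and let
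$r=(\lambda,\lambda)\in R$. In $L_r$ put
$U_\alpha=\{\alpha,\bar\alpha\}$, and define
\[
\pi_\alpha(i,j)=(1-j,1-i),
\]
where $i$ and $j$ are the values at $\alpha$ and $\bar\alpha$. Applying
all the $\pi_\alpha$ amounts to reversing $L_r$ and exchanging $0$ with
$1$, so it preserves non-decreasing functions. The map $\pi_\alpha$
exchanges $(1,1)$ with $(0,0)$ and fixes the other two pairs. Since
$y_{\alpha,(1,1)}=^*a_\alpha$ and $y_{\alpha,(0,0)}=^*b_\alpha$, we
have $E_\alpha=^*a_\alpha\cup b_\alpha$. So this is a system of
switches. Proposition \ref{switch} gives an involution $F$ with
$\fix(F)=K_r$ and $F[a_\alpha^*]=b_\alpha^*$ for all $\alpha$. Hence
$F[A_r]=B_r$, and Lemma \ref{planted} completes the proof.
\end{proof}

Dow and Shelah asked whether the fixed point set of an involution, if
it has empty interior, must be a tie-set, or even a symmetric one
\cite[Question 1.4]{DS1}. Another system of switches shows that it need
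not be.

\begin{theorem}\label{notie}
Assume CH. In some ccc extension there is an involution of $\Nstar$
whose fixed point set is non-empty and nowhere dense, but is not a
tie-set.
\end{theorem}

\begin{proof}
Let $R=\{(\omega_1,\omega_1)\}$. As extra components of $L$ take a copy
$\{u_\alpha:\alpha<\omega_2\}$ of $\omega_2$ and singletons
$\{v_\alpha\}$ for $\alpha<\omega_2$. Put
$U_\alpha=\{u_\alpha,v_\alpha\}$ and $\pi_\alpha(i,j)=(i,i+j\bmod2)$.
Only the values at the $v_\alpha$ are changed, and
$E_\alpha=g_{u_\alpha}$, so this is a system of switches. Since
$\omega_2$ carries a cofinal Kurepa family, Proposition \ref{switch}
gives an involution with fixed point set
$K=\Nstar\setminus\bigcup_\alpha E_\alpha^*$. This set is non-empty by
compactness.

Any infinite $y\subset\N$ lies in $V_X$ for a countable $X\subset L$.
If $u_\alpha$ is above all points of $X$ in its component, then
$y\cap E_\alpha$ is infinite by Lemma \ref{factor}(3). So $K$ is
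nowhere dense.

Suppose that $\Nstar=A\bowtie_KB$. Each $E_\alpha^*$ misses $K$, so it
is partitioned into the clopen sets $E_\alpha^*\cap A$ and
$E_\alpha^*\cap B$. By compactness, every clopen set missing $K$ lies
in some $E_\alpha^*$. Thus each of $\I_A$ and $\I_B$ is generated by an
increasing $\omega_2$-chain, and neither has a largest member. So $K$
has $\bb\delta$-type $(\omega_2,\omega_2)$, which by Theorem
\ref{spectrum} does not occur in this model.
\end{proof}

\section{Questions}

Three problems are left open by these results. The first concerns the
only sets $R$ which Theorem \ref{spectrum} does not cover.

\begin{question}
Does Theorem \ref{spectrum} hold for every $R$ which contains a pair
$(\omega_1,\lambda)$ but not $(\omega_1,\omega_1)$?
\end{question}

Claim 2 of Proposition \ref{switch} uses the fact that a condition
survives a switch in any sufficiently late column. Our proof of this
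does not extend to the Mathias coordinates.

\begin{question}
Can the assumption $(\omega_1,\omega_1)\in R$ be removed from Theorem
\ref{symmetric}?
\end{question}

The last asks for the variety of tie-points sought in \cite{DS1}.

\begin{question}
Given a set $\Lambda$ of uncountable regular cardinals, can one force a
symmetric tie-point of $\bb\delta$-type $(\lambda,\lambda)$ for every
$\lambda\in\Lambda$, preserving cofinalities?
\end{question}

\end{document}
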